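\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HQ}{\mathbb{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\kbar}{{\overline{k}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
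\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\defi}[1]{\textsf{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Most elliptic curves are determined \\ by Galois data of bounded level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11F80, 11G30, 11N36, 14H30}
\keywords{elliptic curve, Frey--Mazur conjecture, anabelian geometry, Selmer group}

\begin{abstract}
Let $k$ be a number field containing the $16$th roots of unity, and order the elliptic curves $y^2=x^3+Ax+B$ over $k$ by height. Given $\epsilon>0$, we find a single integer $N$ such that every curve $E$ outside a set of upper density $\epsilon$ is determined, among all elliptic curves over $k$, by the Galois module $E[N]$ together with the valuations modulo $16$ of its $j$-invariant at its multiplicative primes. We deduce that the outer Galois action on one fixed finite quotient of the fundamental group of the punctured curve determines all but a proportion $\epsilon$ of elliptic curves. For the proof we attach to each curve a representation with values in a $2$-adic division algebra. The leading term of the difference of two such representations is either a class in $\HH^1(k,E[2])$ or a quadratic character, and it obeys strong local conditions. Geometry of numbers and a sieve show that for most $E$ no possible leading term obeys them.
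\end{abstract}

\maketitle

\section{Introduction}

By the isogeny theorem of Faltings \cite{Fal}, an elliptic curve $E$ over a number field $k$ is determined up to isogeny by its Tate module. By Grothendieck's anabelian conjecture, proved by Tamagawa \cite{Tam} and Mochizuki \cite{Moc}, it is determined up to isomorphism by the outer Galois action on the geometric fundamental group of $E\setminus\{0\}$. Both theorems use an infinite amount of data. We ask whether a finite quotient suffices, \emph{the same quotient for all curves}.

For the abelian quotients $E[N]$ this question goes back to Mazur \cite{Maz}. The conjectures of Frey \cite{Fre} and Darmon \cite{Dar95}, now usually named after Frey and Mazur, predict in their uniform form that $E[N]$ determines the isogeny class of $E$ once $N$ exceeds a bound depending only on $k$. This is open for every number field.

We study the question for most curves in the family $\calF$ of all $y^2=x^3+Ax+B$ with $A$ and $B$ integers of $k$. Let $\Pi_m(E)$ be the quotient of $\pi_1((E\setminus\{0\})_{\kbar})$ by the intersection of its open normal subgroups of index at most $m$. It is a finite group with an outer Galois action. Suppose that $k$ contains the $16$th roots of unity, and let $\epsilon>0$. We prove the following.
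\begin{itemize}
\item There is an integer $N$ such that, for all $E\in\calF$ outside a set of upper density at most $\epsilon$, the only elliptic curve $E'/k$ with $E'[N]\simeq E[N]$ and with $\ord_\fp j(E')\equiv\ord_\fp j(E)\pmod{16}$ at the multiplicative primes $\fp$ of $E$ is $E$ itself (Theorem~\ref{T:torsion}).
\item There is an integer $m$ such that, for all $E\in\calF$ outside a set of upper density at most $\epsilon$, the only elliptic curve $E'/k$ with $\Pi_m(E')\simeq\Pi_m(E)$, compatibly with the outer Galois actions, is $E$ itself (Theorem~\ref{T:anabelian}).
\end{itemize}
The levels $N$ and $m$ do not grow with the height of $E$. Nothing is assumed about the height or the conductor of $E'$.

To our knowledge, it was not known over any number field that some fixed finite quotient of the fundamental group determines even a positive proportion of elliptic curves. For $N\le5$ every curve is $N$-congruent to infinitely many others; see \cite{RS}. For larger $N$ there are local criteria \cite{KO,FK} and extensive computations \cite{CF}, and Bakker and Tsimerman \cite{BT} have proved the Frey--Mazur conjecture over complex function fields. On the anabelian side, the fundamental group can be replaced by its pro-$p$ quotient \cite{Moc}, and in genus $0$ by its metabelian quotient \cite{Yam}, but these groups are still infinite.

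The curves $N$-congruent to $E$ are rational points on twists of the modular curve $X(N)$. One of these twists has the point given by $E$, so neither local arguments nor a finite descent can show that it has no points. Poonen and Stoll \cite{PS} dealt with the same difficulty for odd degree hyperelliptic curves, extending an idea of McCallum \cite{McC}. They take the leading term of a hypothetical second point for the filtration of the Mordell--Weil group by powers of $2$. This is a Selmer class with a restricted local image, and the equidistribution theorem of Bhargava and Gross \cite{BG} shows that such classes are rare. We use their technique with the Jacobian replaced by a non-abelian $2$-adic group.

The group comes from the curve $y^8=x^3+Ax+B$. A piece of its cohomology gives a two-dimensional Galois representation $\rho_E$, which up to scalars takes values in the quaternion division algebra $\HQ$ over $\Q_2(\sqrt2)$ (Section~\ref{S:rep}). Its monodromy at the cusp has finite order. Hence $\rho_{E'}$ is unramified at the bad primes of a congruent curve $E'$ that are not bad for $E$. Hypergeometric representations have been used for this reason by Darmon \cite{Dar00} and Alp\"oge \cite{Alp}.

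We show in Section~\ref{S:congruent} that $\rho_{E'}$ and $\rho_E$ are locally conjugate at the multiplicative primes of $E$, and also at the small primes where $E$ reduces to a curve with $j=0$. If they are not globally conjugate, then, as in the Faltings--Serre method, we consider the first power $\fP^i$ of the maximal ideal of $\HQ$ at which they differ (Section~\ref{S:leading}). There are two cases.
\begin{enumerate}[\upshape (1)]
\item If $i$ is odd, we get a nonzero class in $\HH^1(k,E[2])$ that is locally trivial at almost all primes dividing the discriminant. Such classes exist only for a set of curves of density zero (Section~\ref{S:odd}).
\item If $i$ is even, we get a factorization of the discriminant satisfying R\'edei's quadratic residue conditions, and one more condition for each small prime with $j=0$. A sieve shows that the extra conditions make this unlikely (Section~\ref{S:even}).
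\end{enumerate}
Finally, isogeny estimates show that $\rho_E$ determines $E$ for almost all $E$ (Section~\ref{S:recover}).

\begin{remark}
Our results fall short of the Frey--Mazur conjecture for almost all curves in three ways. First, the proportion tends to $1$ as the level grows, but we do not show that it equals $1$ at a fixed level. Second, the proof uses the roots of unity in $k$, so it does not cover $k=\Q$ (Remark~\ref{R:roots}). Third, Theorem~\ref{T:torsion} has a hypothesis on valuations (Remark~\ref{R:bit}). Theorem~\ref{T:anabelian} has no such hypothesis.
\end{remark}

\section{Notation}
\label{S:notation}

Throughout, $k$ is a number field of degree $n$ containing $\mu_{16}$. In particular $k$ is totally complex. Let $\calO$ be its ring of integers, fix $\kbar\subset\C$, and let $G_k$ be the absolute Galois group. We write $|\fa|$ for the norm of an ideal, $G_\fp$ for a decomposition group, and $\chi_d$ for the quadratic character attached to $\sqrt d$. For $x\in k$, let $\|x\|$ be the largest absolute value of a conjugate of $x$.

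Let $\calF$ be the set of $(A,B)\in\calO^2$ with $D:=-4A^3-27B^2\ne0$. We identify $(A,B)$ with $f=x^3+Ax+B$ and with the curve $E\colon y^2=f(x)$. Its \defi{height} is $\max(\|A\|^{1/2},\|B\|^{1/3})$. The set $\calF(X)$ of elements of height at most $X$ has size $\asymp X^{5n}$. The \defi{upper density} of $\Sigma\subseteq\calF$ is
\[
\limsup_{X\to\infty}\ \#(\Sigma\cap\calF(X))/\#\calF(X).
\]
A thin subset of $k^2$ omits a fixed positive fraction of the residue classes modulo infinitely many primes \cite[\S3.6]{Ser}, so it has density zero.

A set $S$ of primes of $k$ is \defi{admissible} if it consists of all primes above finitely many rational primes, including $2$ and $3$, and the ring $\calO_S$ of $S$-integers is principal. For such $S$ and $R\ge1$, let $\calF_{S,R}$ be the set of $E\in\calF$ such that $f$ is irreducible, $\ord_\fp D\le R$ for $\fp\in S$, and $\ord_\fp D\le1$ for $\fp\notin S$. The \defi{nodal primes} of $E\in\calF_{S,R}$ are the primes $\fq\notin S$ dividing $D$. At such a prime $E$ has multiplicative reduction and $\ord_\fq j(E)=-1$. Implied constants may depend on $k$, and from Section~\ref{S:congruent} on also on $S$ and $R$.

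\begin{lemma}
\label{L:squarefree}
Given $\epsilon>0$ and a finite set $S_0$ of primes, there are an admissible $S\supseteq S_0$ and an $R$ such that $\calF\setminus\calF_{S,R}$ has upper density at most $\epsilon$.
\end{lemma}

\begin{proof}
We may discard the pairs with $A=0$ or $f$ reducible. Suppose that $\fp\nmid6$ and $\fp^2\mid D$, so that $|\fp|\ll X^{3n}$. Either $\fp$ divides both $A$ and $B$, or $\fp\nmid A$ and $B$ lies in one of at most two classes modulo $\fp^2$ determined by $A$. In both cases there are $\ll X^{5n}|\fp|^{-2}+X^{2n}$ pairs in $\calF(X)$. The sum over $\fp\notin S$ is
\[
\ll X^{5n}\Bigl(\sum_{\fp\notin S}|\fp|^{-2}+\frac1{\log X}\Bigr).
\]
Choose $S$ large. Then choose $R$, noting that for fixed $\fp$ the density of $\{\ord_\fp D>R\}$ tends to $0$ as $R\to\infty$.
\end{proof}

\section{A quaternionic representation}
\label{S:rep}

\subsection{Construction}

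Let $U=\Spec\calO[1/6][A,B,D^{-1}]$, and let $L=\Q_2(\mu_{16})\supset F=\Q_2(\sqrt2)$. The fundamental group of $U_k(\C)$ is the braid group on three strands, with standard generators $\sigma_1,\sigma_2$. Each $\sigma_i$ is a loop around a smooth point of the curve $D=0$.

The smooth projective models of $y^8=f(x)$ form a family over $U$ with an action of $\mu_8$. In its relative $\HH^1$ with coefficients in $L$, the eigenspace for a faithful character of $\mu_8$ is a lisse sheaf of rank $2$. The geometric monodromy of this sheaf is the reduced Burau representation at a primitive $8$th root of unity \cite{McM}. Thus it is absolutely irreducible, and each $\sigma_i$ has eigenvalues $1$ and $\zeta^2$ for a primitive $16$th root of unity $\zeta\in L$.

Tensor this sheaf with the rank $1$ Kummer sheaf of $D^{1/16}$ on which the $\sigma_i$ act by $\zeta^{-1}$. We obtain
\[
\rho\colon\pi_1(U)\longrightarrow\GL_2(L).
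\]
The matrices $a_i=\rho(\sigma_i)$ have eigenvalues $\zeta^{\pm1}$, so $\det a_i=1$ and $a_i^8=-1$. By irreducibility, $(a_1a_2)^3=(a_1a_2a_1)^2$ is scalar, while $a_1a_2$ and $a_1a_2a_1$ are not. Therefore
\begin{equation}
\label{E:traces}
(a_1a_2)^3=-1,\qquad\tr(a_1a_2)=1.
\end{equation}
Put $t=\zeta+\zeta^{-1}$. Then $\pi:=t^2=2\pm\sqrt2$ is a uniformizer of $F$. Let $\Delta=\rho(\pi_1(U_\kbar))$, and let $\HQ$ be the $F$-algebra generated by $s_1=ta_1$ and $s_2=ta_2$. Let $\HQ^1$ be its group of elements of determinant $1$.

\begin{lemma}
\label{L:algebra}
The algebra $\HQ$ is a quaternion division algebra over $F$, and $s_1$ is a uniformizer. Moreover $\Delta\subseteq\HQ^1\cup a_1\HQ^1$, and the image of $\rho$ lies in $L^\times\HQ^\times$.
\end{lemma}

\begin{proof}
We have $\tr s_i=\det s_i=\tr(s_1s_2)=\pi\in F$. So $1,s_1,s_2,s_1s_2$ span $\HQ$ over $F$. By absolute irreducibility they form a basis of $M_2(L)$. Hence $\HQ$ is a quaternion algebra, with reduced trace $\tr$ and reduced norm $\det$.

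The element $\omega=-a_1a_2=-s_1s_2/\pi$ satisfies $\omega^2+\omega+1=0$, so $F(\omega)/F$ is the unramified quadratic extension. The commutator
\[
s_1\omega-\omega s_1=-ta_1(a_1a_2-a_2a_1)
\]
conjugates $\omega$ to $\omega^{-1}$. By \eqref{E:traces} and Fricke's identity, $\tr(a_1a_2a_1^{-1}a_2^{-1})=\pi-1$. So the commutator has determinant $\pi(3-\pi)$, and its square is a uniformizer of $F$. A uniformizer is not a norm from $F(\omega)$, so $\HQ$ is a division algebra. Since $\det s_1=\pi$, the element $s_1$ is a uniformizer.

As $ta_i^{\pm1}\in\HQ$, words of even length in the $a_i^{\pm1}$ lie in $\HQ^1$. This proves the claim about $\Delta$. Since $a_i^2=s_i-1$, the algebra $\HQ$ is generated over $F$ by the squares of the elements of $\Delta$. The image of $\rho$ normalizes $\Delta$, hence $\HQ$, and the last claim follows from the Skolem--Noether theorem.
\end{proof}

Let $\calO_\HQ$ be the maximal order of $\HQ$ and $\fP$ its maximal ideal, so that $\calO_\HQ/\fP=\F_4$ and $\fP^2=\pi\calO_\HQ$. The group $\pi_1(U)$ acts on $\HQ$ by conjugation. Its action on $\gr^i:=\fP^i/\fP^{i+1}$ factors through
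\[
\HQ^\times/F^\times(1+\fP)\simeq S_3.
\]
The images of $\sigma_1$ and $\sigma_2$ in this group are distinct transpositions. The same is true for the action on the roots of $f$. So we may identify the two homomorphisms to $S_3$ on $\pi_1(U_\kbar)$. They are surjective there and $S_3$ has trivial center, so they agree on all of $\pi_1(U_k)$. Consequently:
\begin{itemize}
\item for $i$ odd, $\gr^i$ is the $2$-torsion module $E[2]$ of the universal curve;
\item for $i$ even, $\gr^i=\pi^{i/2}\F_4$, and $\sigma$ acts by the nontrivial automorphism of $\F_4$ if $\chi_D(\sigma)=-1$ and trivially otherwise.
\end{itemize}

\subsection{Specializations}

A short Weierstrass equation for an elliptic curve $E$ over a field $K\supseteq k$ is a point of $U(K)$. It gives a representation $\rho_E\colon G_K\to L^\times\HQ^\times$, well defined up to conjugation by $\Delta$. We write $\sim$ for conjugacy under $\HQ^\times$. Let $E_\tau$ denote the Tate curve with parameter $\tau$.

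\begin{lemma}
\label{L:local}
\hfill
\begin{enumerate}[\upshape (a)]
\item The quadratic twist of $E$ by $u$ has representation $\sim\rho_E\otimes\chi_u$. In particular, the class of $\rho_E$ does not depend on the equation.
\item Let $E/k_\fp$ have good reduction, with $\fp\nmid6$. Then $\rho_E$ is unramified, and its class depends only on the isomorphism class of the reduction over the residue field.
\item Let $\fp\nmid6$ and $\tau\in k_\fp^\times$ with $\ord_\fp\tau>0$. The class of $\rho_{E_\tau}$ depends only on $\tau$ modulo $16$th powers. It is unramified if $16\mid\ord_\fp\tau$, and $\rho_{E_{\tau^9}}\sim\rho_{E_\tau}\otimes\chi_\tau$.
\item If $\ord_\fp\tau=1$ in \textup{(c)}, then the image of $\rho_{E_\tau}$ commutes with a uniformizer $\varpi$ of $\HQ$ and contains an element of $L^\times\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pull back $\rho$ to $\mathbb{G}_m$ along $u\mapsto(u^2A,u^3B)$. A loop around $0$ goes to $(\sigma_1\sigma_2)^3$, which acts by $-1$. So the pullback becomes geometrically trivial after twisting by the quadratic Kummer character.

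(b) Choose an equation in $U(\calO_\fp)$. Then $\rho_E$ factors through the fundamental group of its closed point. If two curves have isomorphic reductions, their equations can be chosen with the same closed point.

(c), (d) The Tate curve gives a morphism $\Spec\calO_\fp[\![T]\!][1/T]\to U$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, every finite \'etale cover of the source is split by an unramified extension of $\calO_\fp$ together with a root of $T$. The Tate curve meets $D=0$ transversally at a smooth point. So the image of inertia along $T=0$ is generated by a conjugate $a$ of $a_1$, which has order $16$. Since $\mu_{16}\subset k$, the pullback of $\rho$ factors through the abelian group $\widehat\Z\times\mu_{16}$. Setting $T=\tau$ gives
\[
\rho_{E_\tau}(\sigma)=\nu(\sigma)\,a^{\kappa_\tau(\sigma)}.
\]
Here $\nu$ is unramified, independent of $\tau$, and commutes with $a$, and $\kappa_\tau\colon G_\fp\to\Z/16\Z$ is the Kummer character of $\tau$. All the claims follow, with $\varpi=ta$.
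\end{proof}

\section{Local behavior of congruent curves}
\label{S:congruent}

In this section $E\in\calF_{S,R}$, and $E'$ is any elliptic curve over $k$. Suppose that we have an isomorphism of Galois modules $\phi\colon E[N]\to E'[N]$, with $16\mid N$. Let $r\in(\Z/N\Z)^\times$ be the power to which $\phi$ raises the Weil pairing. The comparisons below are of the kind used in \cite{KO} and \cite{FK}.

\subsection{Nodal primes}

\begin{lemma}
\label{L:nodal}
\hfill
\begin{enumerate}[\upshape (a)]
\item The curve $E'$ is semistable outside $S$, and $\rho_{E'}$ is unramified at every $\fp\notin S$ not dividing $D$.
\item Let $\fq$ be a nodal prime of $E$. Then $E'$ has multiplicative reduction at $\fq$, and $e_\fq:=-\ord_\fq j(E')$ satisfies $e_\fq\equiv r\pmod8$.
\item On $G_\fq$ we have $\rho_{E'}\sim\rho_E$ if $e_\fq\equiv1\pmod{16}$, and $\rho_{E'}\sim\rho_E\otimes\chi_D$ if $e_\fq\equiv9\pmod{16}$.
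\end{enumerate}
\end{lemma}

\begin{proof}
Outside $S$, inertia acts unipotently on $E'[16]$, so $E'$ is semistable. If also $\fp\nmid D$, it acts trivially. Then $E'$ either has good reduction or is an unramified twist of a Tate curve whose parameter has valuation divisible by $16$. Lemma~\ref{L:local} gives (a).

At a nodal prime, inertia acts nontrivially. So $E$ and $E'$ are twists of Tate curves $E_\tau$ and $E_{\tau'}$ by unramified characters $\chi$ and $\chi'$ of order at most $2$, with $\ord_\fq\tau=1$. The inertia invariants of $E[16]$ are $\mu_{16}\otimes\chi$. Those of $E'[16]$ have the same order and contain $\mu_{16}\otimes\chi'$. Hence $\phi$ matches these subgroups, and $\chi=\chi'$.

Say $\phi$ is multiplication by $u$ on $\mu_{16}$ and by $w$ on the quotient $\Z/16\Z$. Then $r\equiv uw\pmod{16}$. Comparing extension classes gives $\tau^u\equiv\tau'^{\,w}$ modulo $16$th powers. So $e_\fq\equiv u/w\pmod{16}$, and $\tau'\equiv\tau^{e_\fq}$ modulo $16$th powers. Since $w^2\equiv1\pmod8$, we get (b). Finally $D/\tau$ is a square in $k_\fq$, so Lemma~\ref{L:local} gives (c).
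\end{proof}

\subsection{Primes of class number one}

\begin{definition}
Let $\fv\notin S$ be a prime with residue field $\F_p$, with $p$ prime, at which $D$ is a unit. We say that $\fv$ has
\begin{itemize}
\item \defi{type $3$} for $E$ if $p\equiv1\pmod3$, $A\equiv0\pmod\fv$, and $B$ is not a cube modulo $\fv$;
\item \defi{type $4$} for $E$ if $j(E)\equiv1728\pmod\fv$;
\item \defi{type $8$} for $E$ if $j(E)\equiv8000\pmod\fv$.
\end{itemize}
\end{definition}

Since $\mu_{16}\subset k$, we have $p\equiv1\pmod{16}$. So at a prime of type $\delta$ the reduction of $E$ is ordinary, and its endomorphism ring is the maximal order $\calO_{-\delta}$ of discriminant $-\delta$. At a prime of type $3$, Frobenius permutes the roots of $f$ cyclically, and $D$ is a square.

\begin{lemma}
\label{L:CM}
Let $\fv$ have type $\delta$ for $E$, with $|\fv|\le M$. Suppose that $(16M)!$ divides $N$. Then $E'$ has good reduction at $\fv$, the reductions of $E$ and $E'$ are isomorphic over $\F_p$, and $r$ is congruent modulo $8$ to a norm from $\calO_{-\delta}$.
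\end{lemma}

\begin{proof}
Choose a prime $\ell$ with $2M<\ell\le4M$. Since $p\ge17$, we have $\ell>(\sqrt p+1)^2$. The traces of Frobenius on $E[\ell]$ and $E'[\ell]$ agree. If $E'$ had multiplicative reduction, this trace would be $\pm(p+1)$, contradicting the Hasse bound for $E$. So $E'$ has good reduction, and the Hasse bound shows that the two traces are equal as integers. Thus the reductions are isogenous.

Write $\calO_{-\delta}=\Z[\vartheta]$, and write the Frobenius of the reduction of $E$ as $a+b\vartheta$, with $0<|b|\le2\sqrt p$. It acts on $E[b]$ as the scalar $a$. So Frobenius acts on $E'[b]$ as $a$ too, and the reduction of $E'$ also has endomorphism ring $\calO_{-\delta}$. The curves with this ring in a given ordinary isogeny class over $\F_p$ form a torsor under its class group \cite[Theorem~4.5]{Wat}. The class group is trivial, so the reductions are isomorphic.

Through this isomorphism, $\phi$ becomes an automorphism of $E[8b]$ commuting with $b\vartheta$. Its restriction to $E[8]=bE[8b]$ therefore commutes with $\vartheta$. So it is multiplication by an element of $\calO_{-\delta}$, and its determinant $r$ is the norm of that element.
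\end{proof}

\begin{proposition}
\label{P:local}
Suppose that $(16M)!$ divides $N$, that $E$ has primes of types $4$ and $8$ of norm at most $M$, and that
\begin{equation}
\label{E:constant}
\text{the class of $\ord_\fq j(E')$ modulo $16$ is the same for all nodal primes $\fq$ of $E$.}
\end{equation}
Then for $E''$ equal to $E'$ or to its twist by $D$, the following hold.
\begin{enumerate}[\upshape (i)]
\item $E''[2]\simeq E[2]$.
\item $\rho_{E''}$ is unramified at every $\fp\notin S$ not dividing $D$.
\item $\rho_{E''}\sim\rho_E$ on $G_\fp$ whenever $\fp$ is nodal, or has type $3$ and norm at most $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Odd norms from $\Z[i]$ are $1$ or $5$ modulo $8$, and odd norms from $\Z[\sqrt{-2}]$ are $1$ or $3$ modulo $8$. So $r\equiv1\pmod8$ by Lemma~\ref{L:CM}. By Lemma~\ref{L:nodal}(b) and \eqref{E:constant}, the $e_\fq$ are all $1$ or all $9$ modulo $16$. Take $E''=E'$ in the first case and the twist in the second. Now apply Lemmas~\ref{L:local}, \ref{L:nodal} and~\ref{L:CM}, recalling that $\chi_D$ is trivial at primes of type $3$.
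\end{proof}

\section{Leading terms}
\label{S:leading}

\begin{definition}
\label{D:obstruction}
Let $E\in\calF_{S,R}$. An \defi{odd class} for $E$ is a nonzero element of $\HH^1(k,E[2])$ that is unramified outside $S$ and locally trivial at every nodal prime. An \defi{even class of level $M$} for $E$ is an element $d\in k^\times/k^{\times2}$, different from $1$ and $D$, such that
\begin{enumerate}[\upshape (a)]
\item $\ord_\fp d$ is even for every $\fp\notin S$ not dividing $D$;
\item at each nodal prime, one of $d$ and $dD$ is a local square;
\item $d$ is a local square at each prime of type $3$ and norm at most $M$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{P:leading}
Suppose that $E\in\calF_{S,R}$ has no odd class and no even class of level $M$. If $E''$ satisfies \textup{(i)--(iii)} of Proposition~\ref{P:local}, then $\rho_{E''}\sim\rho_E$.
\end{proposition}

\begin{proof}
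Let $G_k$ act on $\HQ$ by conjugation through $\rho_E$, and put
\[
c(\sigma)=\rho_{E''}(\sigma)\rho_E(\sigma)^{-1}.
\]
This is a cocycle. It takes values in $\Delta$, because both representations come from sections of $\pi_1(U_k)\to G_k$. By (i), after conjugating $\rho_{E''}$ by an element of $\Delta$ we may assume that $c$ has trivial image in $S_3$. By Lemma~\ref{L:algebra} it then takes values in $\HQ^1\cap(1+\fP)$.

Suppose that $c$ takes values in $\HQ^1\cap(1+\fP^i)$ for some $i\ge1$. Write $c=1+x$, and let $\bar x\colon G_k\to\gr^i$ be the resulting cocycle. Conjugating $\rho_{E''}$ by $g=1+y$ with $y\in\fP^i$ replaces $c(\sigma)$ by $g\,c(\sigma)\,\sigma(g)^{-1}$. This still has determinant $1$, and $\bar x(\sigma)$ changes by $\bar y-\sigma\bar y$. So if $\bar x$ is a coboundary, we can pass from $i$ to $i+1$. The product of the conjugating elements converges. Hence it suffices to show that $\bar x$ is always a coboundary.

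\emph{We claim that $\bar x$ is a coboundary on $G_\fq$ for each nodal prime $\fq$.} By (iii), there is $g\in\HQ^\times$ with $c(\sigma)=g\,\sigma(g)^{-1}$ for $\sigma\in G_\fq$. Let $\varpi$ be as in Lemma~\ref{L:local}(d). Then $G_\fq$ fixes the field $F(\varpi)$ pointwise, so we may multiply $g$ on the right by any element of $F(\varpi)^\times$. In particular we may assume that $g$ is a unit. Since $1,\omega$ is a basis of $\F_4$ over $\F_2$, we can write $g=\alpha+\omega\beta$ with $\alpha,\beta$ integers of $F(\varpi)$. Some $\sigma\in G_\fq$ acts as conjugation by $\varpi$, and for this element
\[
(\varpi\omega\varpi^{-1}-\omega)\beta=\sigma(g)-g\in\fP^i.
\]
The first factor is congruent to $\omega^2-\omega$ modulo $\fP$, so it is a unit. Thus $\beta\in\fP^i$, and $\alpha$ is a unit. Replacing $g$ by $g\alpha^{-1}\in1+\fP^i$ proves the claim.

Suppose that $i$ is odd. Then the class of $\bar x$ lies in $\HH^1(k,E[2])$. By (ii) and the claim, it is unramified outside $S$ and trivial at the nodal primes. As $E$ has no odd class, it is zero.

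Suppose that $i$ is even, and write $x=\pi^{i/2}x_0$. The equation $\det(1+x)=1$ gives $\tr x_0\equiv0\pmod\pi$. The reduced trace induces $\Tr_{\F_4/\F_2}$ on residue fields, so $x_0\bmod\fP$ lies in $\F_2$. Hence $\bar x$ is a quadratic character $\chi_d$, written additively. By the description of $\gr^i$ in Section~\ref{S:rep}, the coboundaries in $\gr^i$ are exactly the characters $\chi_1$ and $\chi_D$. So (ii) and the claim give conditions (a) and (b) of Definition~\ref{D:obstruction}.

For (c), let $\sigma$ be a Frobenius element at a prime of type $3$ and norm at most $M$. Its image in $S_3$ has order $3$, so $\rho_E(\sigma)\in L^\times h$ for a unit $h\in\calO_\HQ$ whose residue is not in $\F_2$. By (iii), $c(\sigma)\rho_E(\sigma)$ and $\rho_E(\sigma)$ have the same trace. Hence $\tr(x_0(\sigma)h)=0$. Since $\tr h\equiv1\pmod\pi$ and $x_0(\sigma)\bmod\fP$ lies in $\F_2$, we get $x_0(\sigma)\in\fP$. This is (c).

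As $E$ has no even class of level $M$, we conclude that $d$ is $1$ or $D$. So $\bar x$ is a coboundary.
\end{proof}

\begin{remark}
\label{R:roots}
The claim in the proof uses that $G_\fq$ fixes $F(\varpi)\simeq\Q_2(\mu_8)$. Over a general number field, Frobenius would act on this field through $|\fq|\bmod8$, and the argument would not give condition (b) at the primes with $|\fq|\not\equiv1\pmod8$.
\end{remark}

\section{Curves with an odd class}
\label{S:odd}

We describe cohomology classes by self-adjoint operators, following Bhargava and Gross \cite{BG}, and we bound the number of orbits by the method of Bhargava and Shankar \cite{BS}. Odd classes need not be locally soluble at the primes in $S$, so we must allow non-split orthogonal groups. For this reason we give the argument in full.

\begin{proposition}
\label{P:odd}
The set of $E\in\calF_{S,R}$ having an odd class has density zero.
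\end{proposition}

\begin{proof}
\emph{Step 1: operators.} Let $K=k[x]/(f)=k(\theta)$, and let $\dot f$ be the derivative of $f$. We have
\[
\HH^1(k,E[2])=\ker\bigl(N_{K/k}\colon K^\times/K^{\times2}\to k^\times/k^{\times2}\bigr),
\]
and likewise over each completion. Let $\alpha\in K^\times$ represent an odd class. Then $\alpha\calO_K=\fa^2\fs$, with $\fs$ squarefree and supported above $S$. Equip $\Lambda=\fa^{-1}$ with the bilinear form
\[
b(u,v)=\Tr_{K/k}\bigl(\alpha uv/\dot f(\theta)\bigr).
\]
By Euler's formula, $b(u,v)$ is the coefficient of $\theta^2$ in $\alpha uv$.

The dual lattice of $\Lambda$ is $\ff\fs^{-1}\Lambda$, where $\ff$ is the conductor of $\calO[\theta]$ in $\calO_K$. Since $E\in\calF_{S,R}$, both $\ff$ and $\fs$ divide a fixed integer supported on $S$. So $(\Lambda,b)$ is unimodular outside $S$, and it lies in one of finitely many isometry classes \cite[\S103]{OM}. We fix one class from now on.

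Let $\calL$ be the $\calO$-lattice of self-adjoint endomorphisms of $\Lambda$ of trace $0$. It has rank $5$. Multiplication by $\theta$ is an element $T\in\calL$ with characteristic polynomial $f$. It suffices to show that the operators arising in this way from $\calF(X)$ lie in $o(X^{5n})$ orbits of $\SO(\Lambda)$.

\emph{Step 2: local conditions.} Let $\fq\notin S$ and $q=|\fq|$. Call an element of $\calL/\fq\calL$ \defi{forbidden} if its characteristic polynomial is $(x-s)^2(x+2s)$ with $s\ne0$, and
\[
3s\,b((T-s)u,u)\ \text{ is a non-square for some }u\in\ker(T-s)^2.
\]
The space $\Lambda/\fq\Lambda$ is the orthogonal sum of a hyperbolic plane and a line. Using a suitable nilpotent operator on the plane, we find a forbidden element for each $s\ne0$. Its centralizer consists of polynomials in it, so its stabilizer in $\SO_3(\F_q)$ has order at most $2$. Hence $\gg q^4$ of the $q^5$ classes are forbidden.

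Our operator $T$ is not forbidden at any $\fq$. Indeed, if $f\equiv(x-s)^2(x+2s)$, then $\fq$ is nodal and $\alpha$ is a square in $K\otimes k_\fq$. So locally we may take $\alpha=1$ and $\Lambda=\calO_\fq[\theta]$. Modulo $\fq$, an element of $\ker(T-s)^2$ has the form $u=(\theta+2s)w(\theta)$, and
\[
(\theta-s)u^2=3s\,w(s)^2\,(\theta-s)(\theta+2s).
\]
Thus $3s\,b((T-s)u,u)=(3s\,w(s))^2$.

Since $\sum1/|\fq|$ diverges, the elements of $\calL$ that are nowhere forbidden have density zero. So for each fixed $C$,
\begin{equation}
\label{E:body}
\text{only $o(X^{5n})$ of our operators have all entries of size at most $CX$.}
\end{equation}

\emph{Step 3: reduction theory.} Let $G_\infty=\SO(b)(k\otimes\R)$, a product of copies of $\SO_3(\C)$. At each infinite place, $T$ has an orthonormal basis of eigenvectors, with eigenvalues $O(X)$. So $T$ is $G_\infty$-conjugate to an operator of size $O(X)$. If $b$ is anisotropic over $k$, then $\SO(\Lambda)$ is cocompact in $G_\infty$, and \eqref{E:body} finishes the proof.

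Otherwise $\SO(\Lambda)\backslash G_\infty$ is covered by finitely many Siegel sets \cite{Bor}. For each of them there is a $k$-basis $e_1,e_2,e_3$ with antidiagonal Gram matrix, in which the Siegel set is contained in
\[
\{\operatorname{diag}(\lambda,1,\lambda^{-1}):\lambda\in\R,\ \lambda\ge1\}\cdot\Omega
\]
with $\Omega$ compact. So each orbit contains an operator whose entries in one of these bases satisfy
\begin{equation}
\label{E:box}
\|T_{ij}\|\ll X\lambda^{j-i}
\end{equation}
for some $\lambda\ge1$, which we may take to be a power of $2$. The operator is determined by $T_{31},T_{21},T_{11},T_{12},T_{13}$, and these lie in a fixed fractional ideal.

We have $T_{31}\ne0$. For otherwise $b(e_1,e_1)=b(Te_1,e_1)=0$, which says that the coefficients of $\theta^2$ and $\theta$ in $\alpha e_1^2$ vanish. Then $\alpha e_1^2\in k^\times$. Its cube is its norm, which is a square, so $\alpha$ is a square. This contradicts the definition of an odd class.

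It follows that $\lambda^2\ll X$. So all five bounds in \eqref{E:box} are $\gg1$, and there are $O(X^{5n})$ elements of $\calL$ satisfying \eqref{E:box}. The group $\SO(\Lambda)$ contains $\gg\lambda^n$ upper unitriangular matrices whose $(1,2)$ entry has size at most $\lambda$. Conjugation by these preserves \eqref{E:box} up to a constant factor. The conjugates of $T$ so obtained are distinct, because its stabilizer is finite. Hence each $\lambda$ accounts for $O(X^{5n}\lambda^{-n})$ orbits.

Thus the values $\lambda>Y$ give $O(X^{5n}Y^{-n})$ orbits in total. For fixed $Y$, the values $\lambda\le Y$ give $o(X^{5n})$ orbits by \eqref{E:body}. Now let $Y\to\infty$.
\end{proof}

\section{Curves with an even class}
\label{S:even}

In this section put $Q=X^{6n}$, so that $|D\calO|\ll Q$ on $\calF(X)$. Our goal is the following.

\begin{proposition}
\label{P:even}
The upper density of the set of $E\in\calF_{S,R}$ having an even class of level $M$ tends to $0$ as $M\to\infty$.
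\end{proposition}

\subsection{Analytic tools}

We use the standard upper bound sieve \cite[Fundamental Lemma~6.3]{IK}, whose combinatorial construction applies equally to ideals. For each $Y\ge2$ it gives weights $\lambda_\ff\in[-1,1]$, supported on squarefree ideals prime to $S$ of norm at most $Y$, such that
\begin{equation}
\label{E:sieve}
\prod_\fq(1-x_\fq)\le\sum_\ff\lambda_\ff\prod_{\fq\mid\ff}x_\fq,
\qquad
\sum_\ff\lambda_\ff\prod_{\fq\mid\ff}g_\fq\ll\prod_{|\fq|\le Y}(1-g_\fq).
\end{equation}
Here $\fq$ runs over primes outside $S$, the $x_\fq\in\{0,1\}$ are almost all zero, and $0\le g_\fq\le2/|\fq|$. Both sides of the first inequality are affine in each $x_\fq$, so it also holds for $x_\fq\in[0,1]$.

Fix a nonnegative Schwartz function $\Phi$ on $(k\otimes\R)^2$ that is at least $1$ on the unit box and has compactly supported Fourier transform.

\begin{lemma}
\label{L:level}
Let $\fd$ be squarefree and prime to $6$, with $|\fd|\ll Q^{1/2}$. Let $\fe$ be prime to $\fd$, and let $z\in(\calO/\fe)^2$. Then
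\[
\sum_{\substack{(A,B)\equiv z\ (\mathrm{mod}\ \fe)\\ \fd\mid D}}\Phi\Bigl(\frac A{X^2},\frac B{X^3}\Bigr)
=\frac{c_\Phi X^{5n}}{|\fd|}\Bigl(\frac1{|\fe|^2}+O(Q^{-1/13})\Bigr),
\]
where $c_\Phi>0$ depends only on $\Phi$ and $k$.
\end{lemma}

\begin{proof}
Modulo a prime $\fq\mid\fd$, the solutions of $D=0$ are parametrized bijectively by $s\mapsto(-3s^2,2s^3)$. Apply Poisson summation modulo $\fd\fe$. The zero frequency gives the main term. The other frequencies $(h,h')$ have both coordinates in the trace dual of $\fd\fe$, with $\|h\|\ll X^{-2}$ and $\|h'\|\ll X^{-3}$.

Let $\fg$ be the product of the primes of $\fd$ at which the character given by $(h,h')$ is trivial. At each other prime $\fq\mid\fd$, the sum over $s$ is an exponential sum with a polynomial of degree $2$ or $3$. By Weil's bound it is at most $2|\fq|^{1/2}$ in absolute value. So the frequency contributes
\[
\ll X^{5n+o(1)}\,|\fd\fe|^{-2}\,|\fd\fg|^{1/2}.
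\]
With $Z=|\fd\fe|/|\fg|$, the number of nonzero frequencies with a given $\fg$ is $\ll ZX^{-2n}+Z^2X^{-5n}$. Summing over $\fg$ gives a total error
\[
\ll X^{o(1)}\bigl(X^{3n}|\fd|^{-1/2}+|\fd|^{1/2}\bigr).
\]
Since $|\fd|\ll X^{3n}$, this is $\ll X^{5n}|\fd|^{-1}Q^{-1/12+o(1)}$.
\end{proof}

\begin{lemma}
\label{L:inert}
Let $\chi$ be a nontrivial quadratic Hecke character of $k$ whose conductor has norm $O(z)$, and let $2\le z\le y$. Then
\[
\prod_{z<|\fq|\le y,\ \chi(\fq)=-1}\Bigl(1-\frac1{|\fq|}\Bigr)\ll\Bigl(\frac{\log z}{\log y}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Mertens' theorem it suffices to bound $\sum_{z<|\fq|\le y}\chi(\fq)/|\fq|$ from above by a constant. Up to $O(1)$, this sum equals
\[
\log L\Bigl(1+\frac1{\log y},\chi\Bigr)-\log L\Bigl(1+\frac1{\log z},\chi\Bigr).
\]
In the Hadamard expansion of $-L'/L(s,\chi)$ for real $s>1$, the zeros contribute negatively \cite[Theorem~5.6]{IK}. So $-L'/L(s,\chi)\le O(\log z)$ for $1<s\le3$. Integrating over an interval of length at most $1/\log z$ gives the bound.
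\end{proof}

\subsection{Proof of Proposition~\ref{P:even}}

Fix $0<\eta<1/200$ and put $y=Q^\eta$. We let $X\to\infty$ with $M$ and $\eta$ fixed. The implied constants below are independent of $M$ and $\eta$.

Let $\calV_M$ be the set of primes $\fv\notin S$ whose norm is a rational prime $p\le M$ with $p\equiv1\pmod3$. By the Chebotarev density theorem,
\[
\theta_M:=\prod_{\fv\in\calV_M}\Bigl(1-\frac1{4|\fv|}\Bigr)\longrightarrow0\qquad\text{as }M\to\infty.
\]
Put $w_\fq=3/2$ for $\fq\in\calV_M$, and $w_\fq=1$ for the other $\fq\notin S$.

\emph{Step 1: normalization.} By Lemma~\ref{L:level}, the sum of $\log|\fq|$ over the primes $\fq\notin S$ with $\fq\mid D$ and $|\fq|\le y$ is $O(\log y)$ on average over $\calF(X)$. So after discarding $O(\eta X^{5n})$ curves, we may assume that the product of these primes has norm at most $Q^{1/200}$.

Let $d$ be an even class for $E$. Let $\fd$ be the product of the primes outside $S$ at which $d$ has odd valuation. Then $\fd\mid D$. The class $dD$ is also an even class, so we may assume that $|\fd|\ll Q^{1/2}$. Since $\calO_S$ is principal, Dirichlet's $S$-unit theorem lets us represent the class by a non-square $d\in\calO$ with
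\[
d\calO_S=\fd\calO_S,\qquad\|d\|\ll|\fd|^{1/n}.
\]
Write $\fd=\fd_0\fd_1$, where $\fd_0$ is the product of the prime factors of norm at most $y$. Then $|\fd_0|\le Q^{1/200}$.

\emph{Step 2: the curves with a given $d$.} Every curve for which $d$ is an even class satisfies the following conditions.
\begin{itemize}
\item We have $\fd_1\mid D$.
\item For each $\fq\mid\fd_0$, the quotient $D/d$ is a unit and a square at $\fq$. This is a condition modulo $\fq^2$ of density at most $1/(2|\fq|)$, since it can hold only above smooth points of $D=0$.
\item For each $\fq\notin S$ with $|\fq|\le y$ and $(d/\fq)=-1$, we have $\fq\nmid D$; and if $\fq\in\calV_M$, then $\fq$ does not have type $3$. This excludes a fraction $g_\fq$ of the classes modulo $\fq$, where $w_\fq/|\fq|\le g_\fq\le2/|\fq|$.
\end{itemize}
For the last bound, note that $\fq\mid D$ has density $1/|\fq|$, and that type $3$ is a disjoint condition of density $\frac23(|\fq|-1)/|\fq|^2$.

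Detect the third condition with \eqref{E:sieve}, taking $Y=Q^{1/200}$. Evaluate each term by Lemma~\ref{L:level}, with $\fd_1$ in place of $\fd$ and with $\fe=\fd_0^2\ff$. There are $O(Y)$ ideals $\ff$, and each involves at most $|\fd_0^2\ff|^2\le Y^6$ residue classes. So the total error is
\[
\ll X^{5n}|\fd_1|^{-1}Y^7Q^{-1/13}\ll X^{5n}|\fd|^{-1}Q^{-1/30}.
\]
Hence the number of curves with a given $d$ is
\begin{equation}
\label{E:given d}
\ll\frac{X^{5n}}{|\fd|}\prod_{\fq\notin S,\ |\fq|\le y}\varphi_\fq(d),
\qquad
\varphi_\fq(d):=
\begin{cases}
1/2&\text{if }\fq\mid d,\\
1-w_\fq/|\fq|&\text{if }(d/\fq)=-1,\\
1&\text{if }(d/\fq)=1.
\end{cases}
\end{equation}
The error has been absorbed because the product is $\gg|\fd_0|^{-1}(\log Q)^{-2}$.

\emph{Step 3: the sum over $d$.} Consider the $d$ with $Z\le|\fd|<2Z$, where $Z\ge1$ is a power of $2$, and put $z=\min(2Z,y)$. These $d$ lie in a box $\|d\|\ll Z^{1/n}$. The function $1-\varphi_\fq$ takes values in $[0,1]$ and is periodic modulo $\fq$. Its mean is
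\[
\frac{1+w_\fq}{2|\fq|}-\frac{w_\fq}{2|\fq|^2}.
\]
Apply \eqref{E:sieve} with $x_\fq=1-\varphi_\fq(d)$ for $|\fq|\le z$, and with $Y=2Z^{1/(3n)}$. For $|\ff|\le Y$, each class modulo $\ff$ has its expected number of points in the box up to $O(Z^{1-1/n})$. So the total error is $O(Z^{1-1/(3n)})$. The primes with norm between $Y$ and $z$ change the main term by a bounded factor. Therefore
\[
\sum_d\ \prod_{\fq\notin S,\ |\fq|\le z}\varphi_\fq(d)\ll Z\prod_{\fq\notin S,\ |\fq|\le z}\Bigl(1-\frac{1+w_\fq}{2|\fq|}\Bigr).
\]
The right side is $\ll Z/\log z$, and it is $\ll\theta_MZ/\log z$ if $z\ge M$. Since $d$ is not a square, Lemma~\ref{L:inert} bounds the remaining factors in \eqref{E:given d} by $O((\log z/\log y)^{1/2})$.

So this range of $d$ accounts for $\ll X^{5n}(\log z\log y)^{-1/2}$ curves, with an extra factor $\theta_M$ when $z\ge M$. The ranges with $2Z<M$ contribute $o(X^{5n})$. The ranges with $M\le2Z\le y$ contribute
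\[
\ll\theta_MX^{5n}\sum_{1\le i\ll\log y}(i\log y)^{-1/2}\ll\theta_MX^{5n}.
\]
There are $O(\log Q)$ ranges with $2Z>y$, and they contribute $\ll\theta_MX^{5n}/\eta$.

Altogether, the upper density in question is $\ll\eta+\theta_M/\eta$. Let $M\to\infty$ and then $\eta\to0$. \qed

\section{Recovering the curve from the representation}
\label{S:recover}

\begin{proposition}
\label{P:recover}
For all $E\in\calF_{S,R}$ outside a set of density zero, the following holds. If $E'/k$ is semistable outside $S$, and some quadratic twist $E''$ of $E'$ satisfies $\rho_{E''}\sim\rho_E$, then $E'$ is a quadratic twist of $E$.
\end{proposition}

\begin{proof}
Let $E\in\calF_{S,R}\cap\calF(X)$ with $X$ large. After discarding $o(X^{5n})$ curves, we may assume that every conjugate of $D$ has absolute value at least $X^5$. We first bound the height of $E'$, and then compare the two cubic fields.

Let $P_E$ be the Prym variety of the double cover of $y^4=f(x)$ by $y^8=f(x)$. It has dimension $4$, and over $\kbar$ it depends only on $j(E)$. Its $\HH^1$ with coefficients in $L$ is the sum of the eigenspaces for the four faithful characters of $\mu_8$. These are conjugate under the Galois group of $L/\Q_2$.

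Let $k'$ be obtained from $k$ by adjoining $16$th roots of the discriminants of the cubics defining $E$ and $E''$. Then $[k':k]\le256$. Over $k'$ the Kummer twists in $\rho_E$ and $\rho_{E''}$ become trivial, so $P_E$ and $P_{E''}$ have isomorphic rational $2$-adic Tate modules. By \cite{Fal} they are isogenous over $k'$.

Let $h_F$ be the stable Faltings height. By Masser and W\"ustholz \cite[Theorem~II]{MW}, there is an isogeny between them of degree at most $C\max(1,h_F(P_E))^C$, where $C$ depends only on the dimension and on $[k':\Q]$. Hence
\begin{equation}
\label{E:MW}
h_F(P_{E''})\le h_F(P_E)+O\bigl(\log(2+|h_F(P_E)|)\bigr).
\end{equation}

The family $P_E$ is not isotrivial, since $a_1a_2^{-1}$ has trace $\pi-1=1\pm\sqrt2$ and so has infinite order. After an isogeny, it gives a nonconstant map from a finite cover of the $j$-line to the moduli space of principally polarized abelian fourfolds. On that space, $h_F$ differs from a Weil height for the Hodge bundle by at most a logarithmic term \cite[\S3]{Fal}. Heights attached to divisors of positive degree on a curve are asymptotically proportional. So there is $\kappa>0$ with $h_F(P_E)=(\kappa+o(1))h(j(E))$ as the absolute logarithmic height $h(j(E))$ tends to infinity, and $h_F(P_E)$ is bounded when $h(j(E))$ is. Since $h(j(E))\le6\log X+O(1)$, the bound \eqref{E:MW} gives
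\[
h(j(E'))\le(6+o(1))\log X.
\]

As $\calO_S$ is principal and $E'$ is semistable outside $S$, it has an equation with $A',B'\in\calO_S$ generating the unit ideal. So only the infinite places and those in $S$ contribute to the height of the point $(A'^3:B'^2)$. That height is $h(j(E'))+O(1)$. By Dirichlet's $S$-unit theorem, after twisting $E'$ by an $S$-unit we may assume that $(A',B')\in\calF$ and that its height is at most $X^{1+o(1)}$.

The representation $\rho_E$ determines the Galois action on the roots of $f$. So $x^3+A'x+B'$ has a root $\theta'$ in $K=k(\theta)$. Write $\theta'=c_0+c_1\theta+c_2\theta^2$ with $c_i\in k$. The $c_i$ have bounded denominators, since $\calO[\theta]$ has bounded index in $\calO_K$. We have $c_2=\Tr_{K/k}(\theta'/\dot f(\theta))$. Each conjugate of $1/\dot f(\theta)$ is a difference of two roots divided by a square root of the discriminant, so it is $O(X^{-3/2})$. Hence $\|c_2\|\le X^{-1/2+o(1)}$, and $c_2=0$ for large $X$. Taking traces gives $c_0=0$. Thus $(A',B')=(c_1^2A,c_1^3B)$.
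\end{proof}

\section{The main results}

\subsection{Torsion modules}

\begin{proposition}
\label{P:main}
Given $\epsilon>0$ and a finite set $S_0$ of primes, there are an admissible $S\supseteq S_0$, integers $R$ and $N$ with $16\mid N$, and a set $\calF^*\subseteq\calF_{S,R}$ whose complement in $\calF$ has upper density at most $\epsilon$, with the following property. If $E\in\calF^*$, and $E'/k$ satisfies $E'[N]\simeq E[N]$ and \eqref{E:constant}, then $E'\simeq E$.
\end{proposition}

\begin{proof}
Choose $S$ and $R$ by Lemma~\ref{L:squarefree}, with $\epsilon/3$ in place of $\epsilon$. A prime outside $S$ of prime norm $p$ has type $4$ for a fraction $(p-1)/p^2$ of the residue classes of $(A,B)$. The same holds for type $8$. The sum of these fractions diverges. So for large $M$, the curves that lack a prime of type $4$ or a prime of type $8$ of norm at most $M$ have density at most $\epsilon/3$. By Proposition~\ref{P:even}, for large $M$ the curves with an even class of level $M$ have upper density at most $\epsilon/3$. Fix such an $M$, and put $N=(16M)!$.

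Let $\calF^*$ be obtained from $\calF_{S,R}$ by removing these two sets and three sets of density zero. The latter are those of Propositions~\ref{P:odd} and~\ref{P:recover}, and the thin set of curves whose Galois image modulo $3$ does not contain $\SL_2(\F_3)$.

Let $E$ and $E'$ be as in the statement. Propositions~\ref{P:local} and~\ref{P:leading} give a quadratic twist $E''$ of $E'$ with $\rho_{E''}\sim\rho_E$. By Lemma~\ref{L:nodal}(a) and Proposition~\ref{P:recover}, $E'$ is the twist of $E$ by a quadratic character $\chi$.

Now $E[3]\otimes\chi\simeq E[3]$. So $\chi$ factors through the Galois image modulo $3$. It is trivial on $\SL_2(\F_3)$, which has no subgroup of index $2$. The isomorphism therefore commutes with $\SL_2(\F_3)$, so it is scalar, and $\chi$ is trivial.
\end{proof}

\begin{theorem}
\label{T:torsion}
Let $k$ be a number field containing $\mu_{16}$, and let $\epsilon>0$. There is an integer $N$ such that every $E\in\calF$ outside a set of upper density at most $\epsilon$ has the following property. If $E'$ is an elliptic curve over $k$ with $E'[N]\simeq E[N]$ as Galois modules, and
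\[
\ord_\fp j(E')\equiv\ord_\fp j(E)\pmod{16}
\]
at each prime $\fp$ where $E$ has multiplicative reduction, then $E'\simeq E$ over $k$.
\end{theorem}

\begin{proof}
The congruences imply \eqref{E:constant}, so Proposition~\ref{P:main} applies.
\end{proof}

\begin{remark}
\label{R:bit}
The congruences are used only at the nodal primes. There they hold automatically modulo $8$, by the proof of Proposition~\ref{P:local}. So the hypothesis amounts to one bit for each nodal prime. Without it, the leading term in $\HH^1(k,E[2])$ could be ramified at a large divisor of $D$, and we do not know how to count such classes.
\end{remark}

\subsection{Fundamental groups}

\begin{theorem}
\label{T:anabelian}
Let $k$ be a number field containing $\mu_{16}$, and let $\epsilon>0$. There is an integer $m$ such that every $E\in\calF$ outside a set of upper density at most $\epsilon$ has the following property. If $E'$ is an elliptic curve over $k$, and there is an isomorphism $\Pi_m(E')\simeq\Pi_m(E)$ compatible with the outer actions of $G_k$, then $E'\simeq E$ over $k$.
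\end{theorem}

\begin{proof}
We show that a fixed non-abelian quotient detects condition \eqref{E:constant}. The assignment
\[
\sigma_1\mapsto\begin{pmatrix}3&1\\0&6\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}6&0\\-1&3\end{pmatrix}
\]
in $\SL_2(\F_{17})$ sends both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which has order $4$. So it defines a homomorphism $\SL_2(\Z)\to\SL_2(\F_{17})$. The eigenvalues $3^{\pm1}$ of the image of $\sigma_1$ have order $16$.

Let $F_2$ be the free group of rank $2$, so that $\SL_2(\Z)\subset\Out(F_2)$. Asada's theorem (\cite{Asa}; see also \cite[Main Theorem]{BER}) says that the profinite completion of $\Out(F_2)$ injects into $\Out(\widehat F_2)$. Hence there is an $m_0$ such that our homomorphism factors through the image $G$ of $\SL_2(\Z)$ in $\Out(\Pi_{m_0})$.

The universal punctured curve gives a homomorphism $\psi\colon\pi_1(U_k)\to\Out(\Pi_{m_0})$ with geometric image $G$. Its specialization $\psi_E$ is the outer action on $\Pi_{m_0}(E)$. Choose a finite extension $k_1/k$ with $\psi(\pi_1(U_{k_1}))=G$. By Hilbert's irreducibility theorem, $\psi_E(G_{k_1})=G$ for all $E$ outside a thin set.

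Let $S_0$ be a finite set of primes, containing those that divide $6\,\#G$, such that $\psi$ extends to $U$ over $\calO_{S_0}$. For $\fq\notin S_0$, choose an inertia element $\iota_\fq\in G_k$ at $\fq$ that multiplies the $\#G$-th roots of a uniformizer by $\exp(2\pi i/\#G)$. We use the following standard consequence of Abhyankar's lemma (the specialization inertia theorem, cf.~\cite[Proposition~4.2]{Bec}). If a curve has multiplicative reduction at $\fq\notin S_0$ and $\ord_\fq j=-e$, then its specialization of $\psi$ sends $\iota_\fq$ to a $G$-conjugate of $\psi(\sigma_1)^e$.

Apply Proposition~\ref{P:main} to $\epsilon$ and $S_0$, remove the thin set above from $\calF^*$, and put $m=\max(m_0,N)$. Let $E\in\calF^*$, and let $E'$ be as in the theorem. Both $E[N]$ and $\Pi_{m_0}(E)$ are canonical quotients of $\Pi_m(E)$. So $E'[N]\simeq E[N]$, and $\psi_E$ and $\psi_{E'}$ have the same kernel.

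Let $\fq_1$ and $\fq_2$ be nodal primes of $E$. By Lemma~\ref{L:nodal}, $E'$ has multiplicative reduction at both, and the integers $e_i=-\ord_{\fq_i}j(E')$ are odd and congruent modulo $8$. The elements $\psi_E(\iota_{\fq_i})$ are both $G$-conjugate to $\psi(\sigma_1)$. So there is $\gamma\in G_{k_1}$ with
\[
\psi_E(\iota_{\fq_2})=\psi_E(\gamma\,\iota_{\fq_1}\gamma^{-1}).
\]
Since the kernels agree, the same equation holds for $\psi_{E'}$. Hence $\psi(\sigma_1)^{e_1}$ and $\psi(\sigma_1)^{e_2}$ are conjugate in $G$. Comparing eigenvalues in $\SL_2(\F_{17})$ gives $e_1\equiv\pm e_2\pmod{16}$. The minus sign is impossible, because $e_1\equiv e_2\pmod8$ and both are odd. So \eqref{E:constant} holds, and $E'\simeq E$ by Proposition~\ref{P:main}.
\end{proof}

\end{document}
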